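# Narrow sets and the dimension of paracompact products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covering dimension of a product of two spaces is at most the sum of the dimensions of the factors if the product is metrizable or Lindelöf, and more generally if it is rectangular in the sense of Pasynkov. Examples of Wage and Przymusiński show that it is not enough for the product to be normal.

We show in ZFC that it is not enough for the product to be paracompact. For every $n\ge1$ there is a first countable space $W$ such that $W^n$ is Lindelöf and has dimension $0$, while $W^{n+1}$ is paracompact and has dimension $1$. In particular, a paracompact product need not be rectangular.

The examples are spaces of $\omega$-sequences, and both halves of the proof concern narrow subsets of $\omega$-ary products.

## 1. Introduction

Let $D$, $P$ and $Q$ be disjoint subsets of the Cantor set, with $D$ uncountable, and make the points of $D$ isolated in each of the spaces $D\cup P$ and $D\cup Q$. In the product of these two spaces the diagonal $\{(d,d):d\in D\}$ is open, closed and discrete. It is also *narrow*: no horizontal or vertical line contains more than one of its points. If $P$ and $Q$ are spread thickly enough through the Cantor set, then the rest of the product is Lindelöf. We then have two Lindelöf spaces whose product is paracompact but not Lindelöf. Constructions of this kind go back to Michael [11] and Przymusiński [15]. In this example the factors and the product all have covering dimension $0$.

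We will see that an $\omega$-ary version of the example behaves differently, and that it settles a question about the inequality
$$\dim(X\times Y)\le\dim X+\dim Y.\tag{1.1}$$
Pasynkov [14] proved (1.1) for *rectangular* products, those in which every finite cozero cover has a $\sigma$-locally finite refinement by products of cozero sets. These include Lindelöf products and normal products with a metrizable factor. Wage [19] showed, using the continuum hypothesis, that (1.1) can fail for normal products. Przymusiński [16] removed the hypothesis: for each $n$ he found a separable first countable space whose $n$th power is Lindelöf and of dimension $0$, and whose $(n+1)$st power is normal and of positive dimension. Further examples were given by Tsuda [18].

Przymusiński's products cannot be paracompact, because a separable paracompact space is Lindelöf. To my knowledge it has remained open whether (1.1) holds for all paracompact products, and even whether all paracompact products are rectangular. See Kozlov and Pasynkov [6] for a survey of the subject.

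Both questions have negative answers. We will prove (Theorem 5.4) that *for every $n\ge1$ there is a first countable space $W$ such that $W^n$ is Lindelöf and has dimension $0$, while $W^{n+1}$ is paracompact and has dimension $1$.*

The method comes from Dougherty's work [1] on coverings of ${}^\omega\kappa$ by narrow sets. In §5 of that paper, which extends work of Louveau [10], an ultrafilter on $\kappa$ is used to define small subsets of ${}^\omega\kappa$ one coordinate at a time. The whole space is not small, and every open set is small or has small complement. The second fact is proved by passing from the successors of a finite sequence to the sequence itself. We carry out this plan with Baire category in place of the ultrafilter, and use it to show that the diagonal of our product has positive dimension. Narrow sets enter a second time in the proof of paracompactness: the product fails to be Lindelöf only along countably many narrow closed sets.

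Several other ingredients are borrowed. Putting the bad behavior on the diagonal is the idea of Wage and Przymusiński. Our diagonal is a relative of Roy's space [17]. Allowing one nonisolated entry in a sequence, and recording it in the next entry, is a device from Kulesza's example [7] (see also Levin [9]). Roy's space itself could not be used, since a closed subspace of a product of zero-dimensional Lindelöf spaces is $\mathbb N$-compact and Roy's space is not [13]. Metrizable $\mathbb N$-compact spaces of positive dimension were found by Mrówka [12] and Kulesza [8].

Section 2 constructs the spaces. Section 3 shows that the diagonal has positive dimension. Section 4, which is independent of Section 3, locates the failure of the Lindelöf property. Section 5 proves paracompactness and computes the dimension, and Section 6 lists some remaining questions.

## 2. Definitions and Basic Results

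All results are theorems of ZFC, and all spaces are Tychonoff. We write $\dim$ for covering dimension and $\operatorname{Ind}$ for large inductive dimension. The following facts are in Engelking [3, Chapters 5–7].

- A space is paracompact if every open cover has a $\sigma$-locally finite open refinement. Paracompact spaces are normal.
- A nonempty Lindelöf space with a base of clopen sets has $\dim=0$.
- For normal spaces, $\dim\le\operatorname{Ind}$, and $\dim$ does not increase on passing to a closed subspace. The conditions $\dim\le0$ and $\operatorname{Ind}\le 0$ are both equivalent to the statement that any two disjoint closed sets are separated by a clopen set.

Let $C={}^\omega2$ be the Cantor set, and let $\mathfrak c=2^{\aleph_0}$. The letters $V,V'$ always denote nonempty clopen subsets of $C$. A set is *dense in $V$* if its closure includes $V$. Concatenation of sequences is written ${}^\frown$, and a point is identified with a sequence of length $1$. For a set $N$ of $\omega$-sequences, put $N_d=\{u:d^\frown u\in N\}$. The Kuratowski–Ulam theorem [5, 8.41] says that, if $N\subseteq{}^\omega C$ is meager (or nowhere dense), then so is $N_d$ for all $d$ outside a meager subset of $C$.

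Fix $n\ge1$ for the rest of the paper. The case $n=1$ contains all of the ideas. We begin with a version of Bernstein's construction for countably many points at once; compare [15].

**Definition 2.1.** A *labelled system* is a countable family of continuous functions $g_i\colon O_i\to C$, where each $O_i$ is a clopen subset of $C$, together with labels $\lambda_i\le n+2$, such that $g_i(t)=g_{i'}(t')$ implies $t=t'$ and $\lambda_i=\lambda_{i'}$.

**Lemma 2.2.** *There are disjoint sets $R_0,\dots,R_{n+2}\subseteq C$ such that, for every labelled system, there is $t\in C$ with $g_i(t)\in R_{\lambda_i}$ for all $i$ such that $t\in O_i$.*

*Proof.* List the labelled systems in order type $\mathfrak c$. At each stage we will place countably many points into the sets $R_b$. When we reach a given system, fewer than $\mathfrak c$ points have been placed, and each of them is of the form $g_i(t)$ for at most one $t$. So we can choose $t$ such that none of the points $g_i(t)$ has been placed. Put each $g_i(t)$ into $R_{\lambda_i}$. No point receives two different labels. ∎

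Using a system consisting of one embedding, we see that each $R_b$ meets every nonempty perfect set. A nonempty perfect set includes $\mathfrak c$ disjoint ones, so each $R_b$ has $\mathfrak c$ points in $V\setminus M$ whenever $M$ is meager. Put
$$D=R_{n+1},\qquad P_a=\bigcup\{R_b:b\le n,\ b\ne a\}\quad(a\le n).$$
Note that $P_0\cap\dots\cap P_n=\varnothing$.

The next lemma uses an enumeration in the style of van Douwen [2].

**Lemma 2.3.** *There are disjoint sets $J_0,J_1\subseteq R_{n+2}$ and, for each $j\in J=J_0\cup J_1$, a point $c_j\in D$ and a set $\Lambda_j\subseteq D$, with the following properties.*

(a) *The points $c_j$ are distinct, and $\Lambda_j$ is the range of a one-to-one sequence converging to $j$.*

(b) *Suppose that $E_0,E_1\subseteq D$ are countable and are both dense in some $V$. Then, for every $V'$, every meager $M\subseteq C$, and every $\delta<2$, there is $j\in J_\delta$ such that $c_j\in V'\setminus M$ and both $\Lambda_j\cap E_0$ and $\Lambda_j\cap E_1$ are infinite.*

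*Proof.* It is enough to consider $F_\sigma$ sets $M$, so there are $\mathfrak c$ tuples $(E_0,E_1,V,V',M,\delta)$ to handle. List them in order type $\mathfrak c$. For the current tuple, choose $j\in R_{n+2}\cap V$ and $c_j\in D\cap(V'\setminus M)$ which have not been chosen in these roles before, and put $j$ into $J_\delta$. Let $\Lambda_j$ be the range of a one-to-one sequence which converges to $j$ and alternates between $E_0$ and $E_1$. ∎

We call $c_j$ the *code* of $j$.

**Definition 2.4.** For $a\le n$, let $Z_a=D\cup J\cup P_a$, with the topology generated by the following *basic sets*:

1. $V\cap Z_a$, for $V$ clopen in $C$;
2. $\{d\}$, for $d\in D$;
3. $\{j\}\cup(\Lambda_j\setminus F)$, for $j\in J$ and $F$ finite.

The points $d$ and $j$ are the *parameters* of the sets in (2) and (3).

Let $X_a$ be the subspace of ${}^\omega Z_a$ consisting of the sequences $x$ which have at most one entry in $J$ and satisfy
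$$x(k)=j\in J\ \Longrightarrow\ x(k+1)=c_j.$$
Let $K=X_0\cap\dots\cap X_n$, with the topology it has as a subspace of any of the $X_a$.

Since $\Lambda_j$ converges to $j$, the basic sets form a base. The points of $P_a$ have local bases of type (1), the points of $D$ are isolated, and the points of $J$ have local bases of type (3). Every basic set is closed even in the topology inherited from $C$. So $Z_a$ and $X_a$ are first countable Hausdorff spaces with bases of clopen sets, and the inclusion $Z_a\to C$ is continuous.

The members of $K$ have all of their entries in $D\cup J$, and this set has the same topology in every $Z_a$. Also, ${}^\omega D\subseteq K$.

**Proposition 2.5.** *The space $K$ is homeomorphic to a closed subspace of $X_0\times\dots\times X_n$.*

*Proof.* The map $z\mapsto(z,\dots,z)$ is an embedding. Its range is $\{(x_0,\dots,x_n):x_0=\dots=x_n\}$, which is closed because each $X_a$ is included continuously in ${}^\omega C$. ∎

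## 3. Category and Narrow Coverings

In this section we show that $\dim K>0$. Meagerness always refers to the usual topology of $C$ or ${}^\omega C$. A *cylinder* is a set $\prod_{k<\omega}V_k\subseteq{}^\omega C$ with $V_k=C$ for all but finitely many $k$. There are countably many cylinders, and each has the form $V\times G$ with $G$ a cylinder.

**Definition 3.1.** A set $N\subseteq{}^\omega D$ is *null* if there are meager sets $M_\sigma\subseteq{}^\omega C$, for $\sigma\in{}^{<\omega}D$, such that every member of $N$ has the form $\sigma^\frown u$ with $u\in M_\sigma$.

For example, suppose that membership in $N$ depends only on the coordinates $0,\dots,k$, and that each line in the direction of coordinate $k$ meets $N$ in a meager set. Then $N$ is null. So Lemma 3.3 below says, among other things, that narrow sets of this kind cannot cover ${}^\omega D$.

**Lemma 3.2.**

(a) *The null sets form a $\sigma$-ideal which contains $M\cap{}^\omega D$ for every meager $M\subseteq{}^\omega C$.*

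(b) *A set $N\subseteq{}^\omega D$ is null if and only if $\{d\in D:N_d\text{ is not null}\}$ is meager.*

*Proof.* Part (a) is immediate.

For (b), suppose that the sets $M_\sigma$ witness that $N$ is null. For all $d\in D$ outside a meager set, $(M_{\langle\rangle})_d$ is meager. For these $d$ the sets $M_{d^\frown\sigma}$, with $(M_{\langle\rangle})_d$ added to the one for $\sigma=\langle\rangle$, witness that $N_d$ is null.

Conversely, suppose that $B=\{d\in D:N_d\text{ is not null}\}$ is meager. Let $M_{\langle\rangle}=B\times{}^\omega C$. For $d\in D\setminus B$, let the sets $M_{d^\frown\sigma}$ be witnesses for $N_d$, and for $d\in B$ let them be empty. These sets witness that $N$ is null. ∎

**Lemma 3.3.** *If $G$ is a cylinder, then $G\cap{}^\omega D$ is not null.*

*Proof.* Let meager sets $M_\sigma$ be given, and cover each $M_\sigma$ by a nonempty countable family $\mathcal F(\sigma)$ of closed nowhere dense sets. We construct $t\in{}^\omega D$, cylinders $G_k$, and countable families $\mathcal F_k$ of closed nowhere dense sets. Start with $G_0=G$ and $\mathcal F_0=\mathcal F(\langle\rangle)$.

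At step $k$, select one member of $\mathcal F_k$, and choose a cylinder $V\times G_{k+1}\subseteq G_k$ disjoint from it. By the Kuratowski–Ulam theorem, we can choose $t(k)\in D\cap V$ such that $F_{t(k)}$ is nowhere dense for every $F\in\mathcal F_k$. Put
$$\mathcal F_{k+1}=\{F_{t(k)}:F\in\mathcal F_k\}\cup\mathcal F(t{\restriction}(k+1)).$$
Thus each $F\in\mathcal F(t{\restriction}i)$ has a descendant in $\mathcal F_k$ for every $k\ge i$, obtained by taking successive sections. By the usual bookkeeping, arrange that each such $F$ has a descendant selected at some step.

Let $t^k=\langle t(k),t(k+1),\dots\rangle$. Every initial segment of $t^k$ extends to a member of $G_k$, and $G_k$ is closed, so $t^k\in G_k$ for all $k$. It follows that $t^k$ lies in the cylinder $V\times G_{k+1}$ chosen at step $k$, and hence is not in the set selected at that step. Therefore $t^i\notin F$ for every $i$ and every $F\in\mathcal F(t{\restriction}i)$. So $t\in G$, and $t$ does not have the form $\sigma^\frown u$ with $u\in M_\sigma$. ∎

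**Definition 3.4.** A function $h\colon{}^\omega D\to2$ is *almost $\varepsilon$ on* the cylinder $G$ if $\{t\in G\cap{}^\omega D:h(t)\ne\varepsilon\}$ is null. It is *regular* if every cylinder includes a cylinder on which $h$ is almost $0$ or almost $1$.

We will use the following observation.

$(*)$ *If $h$ is regular, and there is no cylinder included in $G$ on which $h$ is almost $1-\varepsilon$, then $h$ is almost $\varepsilon$ on $G$.*

Indeed, the cylinders included in $G$ on which $h$ is almost $\varepsilon$ are countable in number, and their union is a dense open subset of $G$. So Lemma 3.2(a) applies.

Now fix a continuous function $f\colon K\to2$. For $\sigma\in{}^{<\omega}D$, define $f_\sigma\colon{}^\omega D\to2$ by $f_\sigma(t)=f(\sigma^\frown t)$, and put
$$E^\varepsilon(\sigma,G)=\{d\in D:f_{\sigma^\frown d}\text{ is almost }\varepsilon\text{ on }G\}.$$

**Lemma 3.5.** *Suppose that $E^{\varepsilon_0}(\sigma,G)$ and $E^{\varepsilon_1}(\sigma,G)$ are both dense in $V$. Then $\varepsilon_0=\varepsilon_1$. Moreover, for each $\delta<2$, there are $j\in J_\delta$ and $t\in{}^\omega D$ such that $\sigma^\frown j^\frown t\in K$ and $f(\sigma^\frown j^\frown t)=\varepsilon_0$.*

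*Proof.* For $i<2$, choose a countable set $E_i\subseteq E^{\varepsilon_i}(\sigma,G)$ which is dense in $V$. There is a single null set $N$ such that
$$f(\sigma^\frown d^\frown t)=\varepsilon_i\quad\text{for all }i<2,\ d\in E_i,\ t\in(G\cap{}^\omega D)\setminus N.$$
Write $G=V'\times G'$. By Lemma 3.2(b), the set $M=\{c\in D:N_c\text{ is not null}\}$ is meager. Choose $j\in J_\delta$ as in Lemma 2.3(b). Then $N_{c_j}$ is null, so Lemma 3.3 gives $u\in(G'\cap{}^\omega D)\setminus N_{c_j}$.

Let $t=c_j{}^\frown u$. Then $t\in G\setminus N$, and $\sigma^\frown j^\frown t\in K$. As $d$ runs through $\Lambda_j$, the points $\sigma^\frown d^\frown t$ converge to $\sigma^\frown j^\frown t$. Since $\Lambda_j$ has infinitely many points in each $E_i$, continuity gives $\varepsilon_0=f(\sigma^\frown j^\frown t)=\varepsilon_1$. ∎

The next theorem is the counterpart of [1, Theorem 5.5].

**Theorem 3.6.** *The function $f_{\langle\rangle}$ is regular.*

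*Proof.* We first show that, if $f_{\sigma^\frown d}$ is regular for every $d\in D$, then $f_\sigma$ is regular.

Let $V\times G$ be a cylinder. The nonmeager set $D\cap V$ is covered by the countably many sets $E^\varepsilon(\sigma,G')$ with $\varepsilon<2$ and $G'\subseteq G$. So one of these sets, say $E^\varepsilon(\sigma,G')$, is dense in some $V'\subseteq V$.

For every cylinder $G''\subseteq G'$, the set $E^\varepsilon(\sigma,G'')$ includes $E^\varepsilon(\sigma,G')$, so it too is dense in $V'$. By Lemma 3.5, $E^{1-\varepsilon}(\sigma,G'')\cap V'$ is nowhere dense. Hence all $d\in D\cap V'$ outside a meager set belong to none of the sets $E^{1-\varepsilon}(\sigma,G'')$ with $G''\subseteq G'$. For these $d$, $(*)$ shows that $f_{\sigma^\frown d}$ is almost $\varepsilon$ on $G'$. By Lemma 3.2(b), $f_\sigma$ is almost $\varepsilon$ on $V'\times G'$. So $f_\sigma$ is regular.

If $f_{\langle\rangle}$ were not regular, we could now choose $t\in{}^\omega D$, one entry at a time, so that no $f_{t\restriction k}$ is regular. But $f$ is continuous at $t$, so $f_{t\restriction k}$ is constant for large $k$. This is a contradiction. ∎

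**Corollary 3.7.** *The sets $A_\delta=\{z\in K:z(0)\in J_\delta\}$, for $\delta<2$, are disjoint closed subsets of $K$ which cannot be separated by a clopen set.*

*Proof.* The sets are closed because $J$ is closed and discrete in $D\cup J$. Suppose that $f\colon K\to2$ is continuous and takes the value $\delta$ on $A_\delta$ for each $\delta<2$. By Theorem 3.6, $f_{\langle\rangle}$ is almost $\varepsilon$ on $V\times G$ for some $\varepsilon$, $V$ and $G$. By Lemma 3.2(b), $E^\varepsilon(\langle\rangle,G)$ contains all but a meager subset of $D\cap V$, so it is dense in $V$. Lemma 3.5, with $\varepsilon_0=\varepsilon_1=\varepsilon$ and $\delta=1-\varepsilon$, gives a point of $A_{1-\varepsilon}$ at which $f$ takes the value $\varepsilon$. This is a contradiction. ∎

## 4. Stationary Sets and the Lindelöf Property

The words *club* and *stationary* will refer to families of countably infinite subsets of $C$. We need three facts from Jech [4, Chapter 8].

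- A countable union of nonstationary families is nonstationary.
- A choice function on a stationary family is constant on a stationary subfamily.
- For every club there is a function $\varphi\colon[C]^{<\omega}\to C$ such that all countably infinite sets closed under $\varphi$ belong to the club.

In this section, $\Pi$ is a product of finitely many of the spaces $X_a$, with repetitions allowed. A point $w\in\Pi$ is a finite tuple of sequences, called its *components*. We list the entries of all of the components, in a fixed order, as $w(0),w(1),\dots$, and call these the *coordinates* of $w$.

**Definition 4.1.**

(a) A *box over* $S\subseteq C$ is a subset of $\Pi$ obtained by requiring finitely many coordinates to lie in given basic sets whose parameters, if any, belong to $S$.

(b) A *common value* of $w\in\Pi$ is a point of $C$ which, for every $a\le n$, is an entry of a component of $w$ belonging to a factor $X_a$.

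Boxes are clopen, and there are only countably many boxes over a countable set. If one of $X_0,\dots,X_n$ is not a factor of $\Pi$, then there are no common values.

**Theorem 4.2.** *Let $\mathcal U$ be an open cover of $\Pi$, and call a box good if it is included in a member of $\mathcal U$. There is a club of sets $S$ such that every point of $\Pi$ whose common values all belong to $S$ lies in a good box over $S$.*

*Proof.* Suppose not. Then there is a stationary family $T$ such that, for each $S\in T$, we can choose a point $w_S$ whose common values belong to $S$ and which lies in no good box over $S$.

If $w_S(i)\notin S$, then $w_S(i)$ is not a common value. Let its *label* be the least $b\le n$ such that it is not an entry of any component of $w_S$ belonging to a factor $X_b$. For a given $S$, equal values have equal labels. If coordinate $i$ belongs to a factor $X_a$, then its label $b$ differs from $a$, so $R_b\subseteq P_a$.

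Let $T'\subseteq T$ be stationary. Say that $i$ is *fixed* on $T'$ if $w_S(i)$ is the same for all $S\in T'$ and belongs to all of these $S$. Say that $i$ is *free* on $T'$ if $w_S(i)\notin S$ for all $S\in T'$ and its label is the same for all of these $S$. Both properties pass to stationary subfamilies. For each $i$, every stationary $T'\subseteq T$ has a stationary subfamily on which $i$ is fixed or free.

We construct stationary families $T_s\subseteq T$ for $s\in{}^{<\omega}2$, decreasing along branches, and numbers $m_0<m_1<\cdots$. For each $k$, they will satisfy the following conditions for $s,s'\in{}^k2$ and $i,i'<k$.

1. Coordinate $i$ is fixed or free on $T_s$, and $w_S(i){\restriction}m_k$ is the same for all $S\in T_s$. Call this finite sequence $\beta(s,i)$.
2. Suppose that $i$ is free on $T_s$ and $i'$ is free on $T_{s'}$. If $s\ne s'$, or if the two labels differ, then $\beta(s,i)\ne\beta(s',i')$.

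Start with $T_{\langle\rangle}=T$ and $m_0=0$. Given level $k$, choose a stationary $T'_s\subseteq T_s$ on which coordinate $k$ is fixed or free. For $S\in T'_s$ and $m<\omega$, put
$$T'_s(S,m)=\{S'\in T'_s:w_{S'}(i){\restriction}m=w_S(i){\restriction}m\text{ for all }i\le k\}.$$
There are only countably many families of this form. So, for all $S\in T'_s$ outside a nonstationary family, $T'_s(S,m)$ is stationary for every $m$.

Go through the sequences $r=s^\frown e\in{}^{k+1}2$ in turn. For each one choose such a set $S_r\in T'_s$, making sure that it contains all coordinates of the points $w_{S_{r'}}$ chosen earlier at this level. This last requirement holds on a club. The free coordinates $w_{S_r}(i)$, $i\le k$, lie outside $S_r$, so they differ from all coordinates of the earlier points. Two of them with different labels also differ from each other. Choose $m_{k+1}>m_k$ large enough to witness these finitely many inequalities, and put $T_r=T'_s(S_r,m_{k+1})$. This completes the construction.

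Let $O_i$ be the clopen set of $t\in C$ such that $i$ is free on $T_{t\restriction(i+1)}$. For $t\in O_i$, put
$$g_i(t)=\bigcup_{k>i}\beta(t{\restriction}k,i).$$
These functions are continuous. Split each $g_i$ into finitely many functions with clopen domains, according to the label of $i$ on $T_{t\restriction(i+1)}$. By (2), the result is a labelled system. Choose $t$ for this system by Lemma 2.2.

Define $w$ as follows. If $i$ is fixed on $T_{t\restriction(i+1)}$, let $w(i)$ be its fixed value. Otherwise let $w(i)=g_i(t)$. In the second case $w(i)\in P_a$, where $X_a$ is the factor to which coordinate $i$ belongs.

We check that $w\in\Pi$. Only fixed coordinates of $w$ can lie in $J$, and any finitely many fixed coordinates agree with those of a single $w_S$. So each component of $w$ has at most one entry in $J$. Suppose that this entry is $j$. For large $k$, the next entry of the same component of $w_S$ is $c_j$ for all $S\in T_{t\restriction k}$. Some of these $S$ contain $c_j$, since $T_{t\restriction k}$ is stationary. So that coordinate is not free, and it is therefore fixed with value $c_j$.

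Since $\mathcal U$ is an open cover, $w$ lies in a good box $B$. We may take $B$ to use only basic sets of type (1) at the free coordinates, and to have as its parameters only values of fixed coordinates. Let $k$ be large, and let $S\in T_{t\restriction k}$. Then $S$ contains the parameters of $B$. At the coordinates which $B$ restricts, $w_S$ equals $w$ in the fixed case and has the same first $m_k$ digits as $w$ in the free case. So $w_S\in B$, and $B$ is a good box over $S$. This contradicts the choice of $w_S$. ∎

**Corollary 4.3.** *If one of $X_0,\dots,X_n$ is not a factor of $\Pi$, then $\Pi$ is Lindelöf and $\dim\Pi=0$.*

*Proof.* For any $S$ in the club given by Theorem 4.2, the countably many good boxes over $S$ cover $\Pi$. So $\Pi$ is Lindelöf, and it has a base of clopen sets. ∎

## 5. Paracompactness and Dimension

From now on, $\Pi=X_0\times\dots\times X_n$. Let $\vec k=(k_0,\dots,k_n)$ be a tuple of natural numbers, and let $\vec k+i$ be obtained by adding $i$ to each of them. Say that $x=(x_0,\dots,x_n)$ *agrees at $\vec k$ with value $v$* if $x_a(k_a)=v$ for all $a\le n$. Such a value must belong to $D\cup J$. If it is $j\in J$, then $x$ also agrees at $\vec k+1$ with value $c_j$.

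The set of points which agree at $\vec k$ is closed. It is also narrow, since changing any one of the coordinates $x_a(k_a)$ takes a point out of it. By Theorem 4.2, countably many members of any open cover suffice to cover everything outside these narrow sets. It remains to deal with the narrow sets themselves.

For $e\in D$, let $F^{\vec k}_e$ be the clopen set of points which agree at $\vec k$ with value $e$. Let $\Theta^{\vec k}$ be the closed set of points which agree at $\vec k$ with a value in $J$. The family $\{F^{\vec k}_e:e\in D\}$ is locally finite at every point outside $\Theta^{\vec k}$. The codes allow us to get around the remaining points.

**Lemma 5.1.** *For each $\vec k$, there are open sets $F^{\vec k}_{e,m}$ such that $F^{\vec k}_e=\bigcup_{m<\omega}F^{\vec k}_{e,m}$ and, for each $m$, the family $\{F^{\vec k}_{e,m}:e\in D\}$ is locally finite in $\Pi$.*

*Proof.* For $c\in D$, put $\Lambda(c)=\Lambda_j$ if $c=c_j$, and put $\Lambda(c)=\varnothing$ if $c$ is not a code. Let
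$$H(c)=\Lambda(c)\cup\bigcup_{d\in\Lambda(c)}\Lambda(d).$$
Write this countable set as an increasing union of finite sets $H_m(c)$. Let $F^{\vec k}_{e,m}$ be the set of $x\in F^{\vec k}_e$ which satisfy at least one of the following conditions.

(i) The point $x$ does not agree at $\vec k+1$.

(ii) The point $x$ agrees at $\vec k+1$ with a value $c\in D$, and $e\notin H(c)\setminus H_m(c)$.

(iii) For some $j\in J$, we have $x_0(k_0+1)\in\Lambda_j\cup\{j\}$, the point $x$ agrees at $\vec k+2$ with value $c_j$, and $e\notin H(c_j)\setminus H_m(c_j)$.

Each of these conditions defines an open set. Every $x\in F^{\vec k}_e$ satisfies one of them for large $m$; condition (iii) handles the case where $x$ agrees at $\vec k+1$ with a value in $J$.

We only have to check local finiteness at a point $x\in\Theta^{\vec k}$. Let $j^*$ be its value at $\vec k$, and let $c=c_{j^*}$. Each component of $x$ has only one entry in $J$. So either $x$ does not agree at $\vec k+2$, or it agrees there with a value $c'\in D$. Let $O$ be the set of $y\in\Pi$ such that:

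- $y_0(k_0)\in\Lambda_{j^*}\cup\{j^*\}$;
- $y$ agrees at $\vec k+1$ with value $c$;
- in the first case $y$ does not agree at $\vec k+2$, and in the second case $y$ agrees there with value $c'$.

This is an open neighborhood of $x$.

Suppose that $y\in O\cap F^{\vec k}_{e,m}$. Then $e\in\Lambda(c)\subseteq H(c)$, and (i) is false for $y$. If (ii) holds, then $e\in H_m(c)$. If (iii) holds, then we are in the second case and $c\in\Lambda(c')$. This gives $e\in H(c')$, and hence $e\in H_m(c')$. So $O$ meets only finitely many of the sets $F^{\vec k}_{e,m}$. ∎

**Theorem 5.2.** *The space $\Pi$ is paracompact.*

*Proof.* Let $\mathcal U$ be an open cover. Apply Theorem 4.2, and choose $\varphi\colon[C]^{<\omega}\to C$ such that every countably infinite set closed under $\varphi$ belongs to the resulting club. Fix a countably infinite set $S_0\subseteq C$.

For finite $u\subseteq D$, let $S(u)$ be the least set which includes $S_0\cup u$, is closed under $\varphi$, and contains $j$ whenever it contains $c_j$. This set is countable. List the good boxes over $S(u)$ as $B_{u,l}$ for $l<\omega$, padding the list with the empty set if necessary.

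Consider all sets of the form
$$B_{\{e_1,\dots,e_r\},\,l}\ \cap\ F^{\vec k_1}_{e_1,m_1}\cap\dots\cap F^{\vec k_r}_{e_r,m_r},\tag{5.1}$$
where $r\ge0$. Each of them is open and is included in a member of $\mathcal U$. Fix $r$, $l$, and all of the $\vec k_i$ and $m_i$. By Lemma 5.1, the sets obtained by letting $e_1,\dots,e_r$ vary form a locally finite family. So the sets (5.1) form a $\sigma$-locally finite family.

To see that they cover $\Pi$, let $x\in\Pi$. Let $S$ be the union of the sets $S(u)$, where $u$ ranges over the finite sets of common values of $x$ which belong to $D$. This is a countable directed union, so $S$ is countably infinite and closed under $\varphi$. If $j\in J$ is a common value of $x$, then so is $c_j$, and hence $j\in S$. Thus $S$ contains all common values of $x$, and $x$ lies in a good box over $S$.

This box has finitely many parameters, so it is $B_{u,l}$ for one of our finite sets $u=\{e_1,\dots,e_r\}$ and some $l$. Each $e_i$ is a common value of $x$, so $x\in F^{\vec k_i}_{e_i,m_i}$ for some $\vec k_i$ and $m_i$. Therefore $x$ belongs to one of the sets (5.1). ∎

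**Proposition 5.3.** $\dim\Pi=\operatorname{Ind}\Pi=1$.

*Proof.* The space $\Pi$ is normal by Theorem 5.2. Proposition 2.5 and Corollary 3.7 give $\dim\Pi\ge\dim K\ge1$. It remains to prove that $\operatorname{Ind}\Pi\le1$.

First, let $L\subseteq\Pi$ be a closed set such that $\{F^{\vec k}_e\cap L:e\in D\}$ is locally finite for every $\vec k$. We claim that $\dim L\le0$. Given a finite open cover of $L$, extend its members to open subsets of $\Pi$ and add $\Pi\setminus L$. Repeat the proof of Theorem 5.2 with $F^{\vec k}_e$ in place of $F^{\vec k}_{e,m}$, and intersect the resulting sets with $L$. This gives a $\sigma$-locally finite refinement by clopen subsets of $L$. Within each locally finite family, unite the sets assigned to the same member of the finite cover. We obtain a countable clopen refinement, which can be made disjoint. This proves the claim.

The claim applies to every closed set which misses all of the sets $\Theta^{\vec k}$. It also applies to each $\Theta^{\vec k}$ itself. Indeed, $\Theta^{\vec k}$ misses every $F^{\vec k}_e$, and it misses $\Theta^{\vec k'}$ for $\vec k'\ne\vec k$ because each component has at most one entry in $J$.

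List the sets $\Theta^{\vec k}$ as $\Theta_0,\Theta_1,\dots$, and let $A,A'$ be disjoint closed subsets of $\Pi$. Choose open sets $U_0\supseteq A$ and $U'_0\supseteq A'$ with disjoint closures. Suppose that $U_i$ and $U'_i$ have disjoint closures. Since $\dim\Theta_i\le0$, we can split $\Theta_i$ into two disjoint closed sets which include $\Theta_i\cap\overline{U_i}$ and $\Theta_i\cap\overline{U'_i}$ respectively. Add these to $\overline{U_i}$ and $\overline{U'_i}$. By normality, the two resulting closed sets have open neighborhoods $U_{i+1}$ and $U'_{i+1}$ with disjoint closures.

The sets $\bigcup_iU_i$ and $\bigcup_iU'_i$ are disjoint open neighborhoods of $A$ and $A'$. The complement $L$ of their union misses every $\Theta_i$, so $\operatorname{Ind}L\le0$. Hence $\operatorname{Ind}\Pi\le1$. ∎

**Theorem 5.4.** *For every $n\ge1$, there is a first countable space $W$ such that $W^n$ is Lindelöf and $\dim W^n=0$, while $W^{n+1}$ is paracompact and $\dim W^{n+1}=\operatorname{Ind}W^{n+1}=1$.*

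*Proof.* Let $W$ be the topological sum of $X_0,\dots,X_n$. Each finite power of $W$ is a finite sum of products of the spaces $X_a$. Corollary 4.3 applies to every summand of $W^n$. A summand of $W^{n+1}$ either omits some $X_a$, in which case Corollary 4.3 applies again, or is homeomorphic to $\Pi$. Summands of the second kind do occur, so Theorem 5.2 and Proposition 5.3 complete the proof. ∎

**Corollary 5.5.** *There is a first countable Lindelöf space $W$ such that $W\times W$ is paracompact and $\dim(W\times W)>\dim W+\dim W$. This product is not rectangular.*

*Proof.* Take $n=1$ in Theorem 5.4. The last assertion follows from Pasynkov's theorem [14] that rectangular products satisfy (1.1). ∎

## 6. Open Problems

The construction suggests several further questions.

1. If $\dim X=\dim Y=0$ and $X\times Y$ is paracompact, can $\dim(X\times Y)$ be greater than $1$? Can it be infinite?

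2. Does (1.1) hold when $X\times Y$ is hereditarily paracompact? What if it is paracompact and perfectly normal?

3. Does (1.1) hold for paracompact products of topological groups?

4. Our spaces have weight $\mathfrak c$. Is there, in ZFC, a paracompact counterexample to (1.1) of weight $\aleph_1$?

5. Is every $\mathbb N$-compact metrizable space of cardinality at most $\mathfrak c$ a closed subspace of a paracompact product of two zero-dimensional Lindelöf spaces?
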